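\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RP}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tf}[1]{\langle #1\rangle}

\begin{document}
\title{A Sharp Stability Criterion for Finite Difference Approximations of Second Order in Space Hyperbolic Systems, with Application to the BSSN and Z4c Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the standard finite difference scheme of order $2n$, with off-centered advection terms and Kreiss-Oliger dissipation, for first order in time, second order in space systems with constant coefficients. We prove that the semi-discrete scheme is either stable for every dissipation strength above an explicit threshold or unstable for every strength, and we give a necessary and sufficient condition that decides between the two cases. As an application we classify the stable gauge parameters of the standard BSSN and Z4c schemes around flat space, and find the growth rates for the others. With 1+log slicing, Z4c is stable for the Gamma-driver parameter $1$, whereas BSSN is weakly unstable for both customary values $3/4$ and $1$. With harmonic slicing, the BSSN scheme linearized about an expanding flat background diverges for generic smooth gauge waves.
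\end{abstract}

\section{Introduction}

Centered differences act on a first order hyperbolic system with constant coefficients by changing the wave vector, so the semi-discrete problem inherits the continuum estimates \cite{GKO}. For second order in space systems this argument breaks down, because the narrow stencil for $\partial_x^2$ is not the square of the stencil for $\partial_x$. Calabrese, Hinder and Husa \cite{CHH} found well-posed systems whose standard discretization is unstable, and showed that a discrete symmetrizer is sufficient for stability. Chirvasa and Husa \cite{CH}, referred to below as CH, extended this result to every order $2n$, to off-centered advection stencils and to Kreiss-Oliger dissipation. They applied it to the shifted wave equation.

This condition asks for a symmetrizer of the centered, undamped scheme at every grid frequency. It cannot tell whether dissipation stabilizes a scheme that has no such symmetrizer, although dissipation is commonly expected to cure discretizations of well-posed systems \cite{AwA}. The Kreiss matrix theorem gives an abstract equivalent of stability \cite{CHH}, but it again requires a norm at every frequency.

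These limitations matter for the BSSN \cite{SN,BS} and Z4c \cite{BH} formulations of the Einstein equations in the puncture gauge. Witek, Hilditch and Sperhake \cite{WHS} for BSSN, and Cao and Hilditch \cite{CaoH} for Z4c, proved stability around flat space for \emph{modified} stencils. For the standard stencils they gave only numerical evidence. To our knowledge the question has remained open.

We replace the sufficient condition by a necessary and sufficient one, which involves only the continuum coefficients and the order $n$ (Theorem \ref{main}). When the characteristic speeds have constant multiplicities, it says that the error of the second derivative stencil, compressed to each characteristic eigenspace, must itself be strongly hyperbolic (Theorem \ref{explicit}). The same matrices give the growth rate of weakly unstable schemes (Theorem \ref{growth}). The criterion can be checked by hand for BSSN and Z4c (Theorem \ref{einstein}).

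Several tools come from earlier work. The reduction to first order in Fourier space is that of \cite{CHH,CH}. Kreiss \cite{K64} showed for first order systems that dissipation of order $2r$ controls errors of accuracy order $2r-1$; see also Parlett \cite{Parlett}. The standard scheme misses this balance by one order, and our criterion describes what happens in that gap. The compression to eigenspaces is the classical reduction process \cite{Kato}, used in a related way for viscosity matrices by Majda and Pego \cite{MP}. For time integration we use numerical ranges, as Tadmor does in \cite{Tadmor}.

Sections \ref{sec:sys} and \ref{sec:fd} introduce the systems and the difference operators. Section \ref{sec:stab} contains the stability theory and Section \ref{sec:app} the application. Section \ref{sec:concl} summarizes the results.

\section{First order in time, second order in space systems}\label{sec:sys}

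We consider $2\pi$-periodic solutions $v=(U,V)$, in $d$ space dimensions, of
\begin{equation}\label{system}
\begin{aligned}
(\partial_t-\beta^j\partial_j)U&=\mathsf A^j\partial_jU+\mathsf CV+\mathsf B_1U,\\
(\partial_t-\beta^j\partial_j)V&=\mathsf D^{jl}\partial_j\partial_lU+\mathsf G^j\partial_jV+\mathsf B_2^j\partial_jU+\mathsf B_3U+\mathsf B_4V .
\end{aligned}
\end{equation}
The matrices and the real shift $\beta$ are constant. The terms containing a matrix $\mathsf B$ are the lower order terms. For a unit vector $\omega$ and an integer $n\ge1$ put
\[
H(\omega)=\begin{pmatrix}\mathsf A^j\omega_j&\mathsf C\\ \mathsf D^{jl}\omega_j\omega_l&\mathsf G^j\omega_j\end{pmatrix},\qquad
E(\omega)=\begin{pmatrix}0&0\\ \sum_j\mathsf D^{jj}\omega_j^{2n+2}&0\end{pmatrix}.
\]
The system is strongly hyperbolic if $e^{i\tau H(\omega)}$ is bounded uniformly in $\tau$ and $\omega$. The matrix $E$ will describe the leading effect of the narrow stencils.

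We say that the system has \emph{constant multiplicities} if $H(\omega)$ is diagonalizable with real eigenvalues, and the number of distinct eigenvalues $v_1(\omega)<v_2(\omega)<\dots$ does not depend on $\omega$. The eigenprojections $\Pi_a(\omega)$ are then smooth, and we define
\begin{equation}\label{defN}
N(\omega)=\sum_a\Pi_aE\Pi_a,\qquad g(\tau)=\max_{|\omega|=1,\ |s|\le\tau}\big|e^{isN(\omega)}\big| .
\end{equation}
With $J=\diag(I,-I)$, each of $H$, $E$ and $N$ satisfies $X(-\omega)=-JX(\omega)J$. It is therefore enough to take $s\ge0$ in \eqref{defN}.

Below, $c$ and $C$ denote positive constants that do not depend on the grid spacing or the frequency. We write $a\asymp b$ for $cb\le a\le Cb$. A similarity is \emph{uniform} if the transforming matrix and its inverse are bounded. The matrix results that we use are collected in Appendix \ref{app:matrix}.

\section{Finite Difference Operators}\label{sec:fd}

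\subsection{The standard scheme}

Let the grid have spacing $h$ in every direction, and let $D^{(1)}_j$ and $D^{(2)}_j$ be the centered first and second derivative operators on $2n+1$ points. The standard scheme replaces $\partial_j$ by $D_j^{(1)}$, $\partial_j^2$ by $D^{(2)}_j$, and $\partial_j\partial_l$ by $D^{(1)}_jD^{(1)}_l$ for $j\ne l$. The advection term $\beta^j\partial_j$ may use any stencils of order $2n$, centered or not. Kreiss-Oliger dissipation of order $2n+2$ and strength $\sigma\geq0$ is added to every equation.

At the frequency $\xi\in[-\pi,\pi]^d$ the symbols of $D^{(1)}_j$ and $D^{(2)}_j$ are $i\hat d_j/h$ and $-(\hat d_j^2+\hat r_j)/h^2$. By \cite[Section 3]{CH}, $\hat d_j$ is an odd and $\hat r_j$ an even trigonometric polynomial in $\xi_j$, with
\begin{equation}\label{symbols}
\begin{gathered}
\hat d_j=\xi_j+O(\xi_j^{2n+1}),\qquad 0\le\hat r_j=c_n\xi_j^{2n+2}+O(\xi_j^{2n+4}),\\
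c_n=\frac{(n!)^2}{(n+1)(2n)!}.
\end{gathered}
\end{equation}
Advection and dissipation together have the scalar symbol $(ib-q)/h$, where
\[
b=\beta\cdot\xi+O(|\xi|^{2n+1}),\qquad q=q_\beta+\sigma q_0,\qquad q_0=\sum_j\sin^{2n+2}(\xi_j/2).
\]
Here $b$ is real, and $q_\beta$ is real and even with $|q_\beta|\le Cq_0$. Centered advection has $q_\beta=0$, and one-point upwinding has $q_\beta\ge0$.

\subsection{Fourier representation}

As in \cite{CHH,CH}, the scheme is \emph{stable} if $\|v(t)\|\le C\|v(0)\|$ for $0\le t\le1$ and all small $h$. The norm is
\[
\|v\|^2=\|U\|_h^2+\sum_j\|D_{+j}U\|_h^2+\|V\|_h^2,
\]
with $\|\cdot\|_h$ the discrete $L^2$ norm and $D_{+j}$ the forward difference. For $\xi\ne0$ put $\Omega^2=4\sum_j\sin^2(\xi_j/2)$ and
\[
L(\xi)=\begin{pmatrix}\mathsf A^j\hat d_j&\Omega\,\mathsf C\\ \Omega^{-1}\big(\mathsf D^{jl}\hat d_j\hat d_l+\sum_j\mathsf D^{jj}\hat r_j\big)&\mathsf G^j\hat d_j\end{pmatrix},\qquad Z(\xi)=iL+ib-q .
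\]

\begin{lemma}\label{reduce}
The scheme is stable if and only if $e^{\tau Z(\xi)}$ is bounded uniformly in $\xi\ne0$ and $\tau\ge0$. If some $Z(\xi)$ has an eigenvalue with positive real part, the scheme has solutions that grow like $e^{ct/h}$.
\end{lemma}

\begin{proof}
The constant mode obeys an equation that does not depend on $h$. At every other grid frequency $\Omega/h\ge2/\pi$, so the norm is equivalent to the Euclidean norm of $w=(ih^{-1}\Omega\hat U,\hat V)$. This vector obeys $w'=h^{-1}Zw+Bw$, where $B$ comes from the lower order terms and is bounded. By \eqref{duhamel}, $B$ does not affect stability. Stability thus means that $e^{\tau Z}$ is bounded at the grid frequencies for $\tau\le1/h$. Every $\xi$ is a limit of grid frequencies as $h\to0$, which proves the first claim. The second follows from the continuity of the eigenvalues of $Z+hB$.
\end{proof}

The map $\xi\mapsto\hat d$ is a diffeomorphism near $0$. For small $\xi\ne0$ we write
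\[
\hat d=\varepsilon\omega,\qquad|\omega|=1,\qquad\delta=c_n\varepsilon^{2n},
\]
so that $q_0\asymp\varepsilon^{2n+2}$. Conjugating by $\diag(\varepsilon\Omega^{-1}I,I)$ and using \eqref{symbols}, we see that $L$ is uniformly similar to
\begin{equation}\label{lowfreq}
\varepsilon\big(H(\omega)+\delta E(\omega)\big)+O(\varepsilon^{2n+3}).
\end{equation}
The term containing $E$ has size $\varepsilon^{2n+1}$. At small frequencies it exceeds the dissipation, however large $\sigma$ is.

\section{Numerical stability}\label{sec:stab}

\subsection{The criterion}

Define
\[
\sigma_0=\sup_{\xi\ne0}\frac{-q_\beta}{q_0},\qquad
\sigma_*=\sup_{\xi\ne0}\frac{\max\RP\spec(iL)-q_\beta}{q_0}.
\]
The number $\sigma_*$ is the threshold for the von Neumann condition. Since $L(-\xi)=-JL(\xi)J$, we have $\sigma_*\ge\sigma_0$, with equality if every $L(\xi)$ has real spectrum. For centered or one-point upwinded advection, $\sigma_0\le0$.

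\medskip\noindent\textbf{Condition 1:} There is a constant $C$ such that
\[
\big|e^{i\tau(H(\omega)+\delta E(\omega))}\big|\le C\exp\big(C\delta^{1+\frac1{2n}}\tau\big)\qquad\text{for }|\omega|=1,\ 0<\delta\le1,\ \tau\ge0 .
\]

\begin{theorem}\label{main}
Consider any system \eqref{system}, with any advection stencils of order $2n$.
\begin{enumerate}
\item[(a)] If Condition 1 holds, then $\sigma_*<\infty$. The scheme is stable for every $\sigma>\sigma_*$, and has solutions growing like $e^{ct/h}$ for every $\sigma<\sigma_*$.
\item[(b)] If Condition 1 fails, the scheme is unstable for every $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition 1 is equivalent to
\begin{equation}\label{star}
|e^{i\tau L(\xi)}|\le Ce^{Cq_0\tau}\qquad\text{for }\xi\ne0,\ \tau\ge0 .
\end{equation}
Indeed, both bounds are trivial when $\delta$, respectively $\xi$, is bounded away from zero. For small values they are equivalent by \eqref{lowfreq} and \eqref{duhamel}, because $\varepsilon\delta^{1+1/(2n)}\asymp q_0$ and the remainder in \eqref{lowfreq} is $O(q_0)$.

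If the scheme is stable for some $\sigma$, then Lemma \ref{reduce} and $|q|\le Cq_0$ give \eqref{star}. This proves (b).

Now assume \eqref{star}. Then $\max\RP\spec(iL)\le Cq_0$, so $\sigma_*<\infty$. The case $\sigma<\sigma_*$ follows from Lemma \ref{reduce}. Let $\sigma>\sigma_*$ and $X=Z/q_0$. There is $\kappa\geq0$, independent of $\xi$, such that
\[
|e^{\tau X}|\le Ce^{\kappa\tau},\qquad\RP\spec X\le-(\sigma-\sigma_*).
\]
For $\RP z>0$ put $Y=(z+\kappa+1-X)^{-1}$. The first bound gives $|Y|\le C/(\RP z+1)$. The matrix $I-(\kappa+1)Y$ is therefore bounded. Its eigenvalues are $(z-x)/(z-x+\kappa+1)$ with $x\in\spec X$, and their moduli are at least $(\sigma-\sigma_*)/(\sigma-\sigma_*+\kappa+1)$. By Cramer's rule its inverse is bounded too. Hence
\[
|(z-X)^{-1}|=\big|(I-(\kappa+1)Y)^{-1}Y\big|\le C/\RP z .
\]
By the Kreiss matrix theorem $e^{\tau X}$ is uniformly bounded, and so is $e^{\tau Z}$.
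\end{proof}

\noindent\textbf{Remarks:}
\begin{itemize}
\item If the symmetrizer required in CH exists, then $e^{i\tau L}$ is bounded. Thus Condition 1 holds and $\sigma_*=\sigma_0$. Theorem \ref{main} leaves the single value $\sigma=\sigma_*$ undecided.
\item Case (b) already occurs for the wave equation $U_{tt}=U_{xx}$ with two components, written as
\[
U_t=\mathsf AU_x+V,\qquad V_t=(I-\mathsf A^2)U_{xx}-\mathsf AV_x .
\]
Here $H^2=I$, so the system is strongly hyperbolic. Let $\mathsf A$ be the rotation by $\pi/4$. The eigenvalues of $L$ are the square roots of $\hat d^2+(1\pm i)\hat r$, and their imaginary parts have size $|\xi|^{2n+1}$. So $\sigma_*=\infty$, and the growth is like $e^{ct/h}$ for every $\sigma$.
\end{itemize}

\subsection{Constant multiplicities}

\noindent\textbf{Condition 2:} The function $g$ in \eqref{defN} is bounded. Equivalently, $N(\omega)$ is uniformly diagonalizable with real eigenvalues.

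\begin{theorem}\label{explicit}
For a system with constant multiplicities, Conditions 1 and 2 are equivalent.
\end{theorem}

\begin{proof}
For small $\delta$, Lemma \ref{block} shows that $H+\delta E$ is uniformly similar to $H+\delta N+F$. Here $|F|\le C\delta^2$, and $N$ and $F$ commute with $H$. Since $e^{\pm i\tau H}$ is bounded,
\[
|e^{i\tau(H+\delta E)}|\asymp|e^{i\tau(\delta N+F)}| .
\]
Under Condition 2 the right side is at most $Ce^{C\delta^2\tau}$ by \eqref{duhamel}, which implies Condition 1. Conversely, assume Condition 1, set $\tau=s/\delta$ and let $\delta\to0$. This gives $|e^{isN}|\le C$ for all $s\ge0$.
\end{proof}

In the same way, \eqref{lowfreq} and Lemma \ref{block} show that for small $\xi$ the matrix $L$ is uniformly similar to
\begin{equation}\label{normal}
\varepsilon H(\omega)+c_n\varepsilon^{2n+1}N(\omega)+F,\qquad|F|\le C\varepsilon^{2n+3},
\end{equation}
where $F$ commutes with every $\Pi_a$. We have used $4n\ge2n+2$.

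\subsection{Growth of weakly unstable schemes}

Let $G_h$ be the largest value of $\|v(t)\|/\|v(0)\|$ over all nonzero solutions and $0\le t\le1$.

\begin{theorem}\label{growth}
Assume constant multiplicities, no lower order terms, and $g(\tau)\asymp(1+\tau)^\gamma$ with $0<\gamma\le1$. Then $G_h\ge ch^{-\gamma/(2n+2)}$ for every $\sigma$. Moreover
\[
G_h\asymp h^{-\gamma/(2n+2)}
\]
for every $\sigma>\sigma_*$ if $\gamma<1$, and for all sufficiently large $\sigma$ if $\gamma=1$.
\end{theorem}

\begin{proof}
By \eqref{normal}, for small $\xi$ we have $|e^{\tau Z}|\asymp|\mathcal U(\tau)|$, where
\[
\mathcal U(\tau)=\exp\big(\tau(ic_n\varepsilon^{2n+1}N+iF-q)\big).
\]

\emph{Upper bound.} We have $q\ge\mu\varepsilon^{2n+2}$, with $\mu>0$ proportional to $\sigma-\sigma_0$. Let $\mathcal U_0$ be $\mathcal U$ with $F$ omitted. Then
\[
|\mathcal U_0(\tau)|\le C(1+\tau\varepsilon^{2n+1})^\gamma e^{-\mu\tau\varepsilon^{2n+2}},\qquad
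|F|\int_0^\infty|\mathcal U_0|\,d\tau\le C\Big(\frac\varepsilon\mu+\frac{\varepsilon^{1-\gamma}}{\mu^{1+\gamma}}\Big).
\]
The last expression is at most $1/2$ if $\gamma<1$ and $\varepsilon$ is small, or if $\gamma=1$ and $\sigma$ is large. Duhamel's formula then gives $\sup_{\tau\le1/h}|\mathcal U|\le2\sup_{\tau\le1/h}|\mathcal U_0|$. Writing
\[
\tau\varepsilon^{2n+1}=\tau^{\frac1{2n+2}}\big(\tau\varepsilon^{2n+2}\big)^{\frac{2n+1}{2n+2}},
\]
we bound this by $Ch^{-\gamma/(2n+2)}$. The remaining frequencies form a compact set on which $\spec Z$ lies in the open left half plane, after enlarging $\sigma$ if $\gamma=1$. There $e^{\tau Z}$ is uniformly bounded.

\emph{Lower bound.} Put $\varepsilon_0=h^{1/(2n+2)}$ and fix a small $\theta_0>0$. Choose $\omega_0$ and $0\le s\le\theta_0/\varepsilon_0$ such that $|e^{isN(\omega_0)}|$ equals $g_*=g(\theta_0/\varepsilon_0)$. Choose a grid frequency with $|\hat d-\varepsilon_0\omega_0|\le Ch$. Since $N$ is Lipschitz continuous,
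\[
c_n\varepsilon^{2n+1}N(\omega)+F=c_n\varepsilon_0^{2n+1}\big(N(\omega_0)+F'\big),\qquad|F'|\le C\varepsilon_0^2 .
\]
For small $\theta_0$ we have $s|F'|g_*\le C\theta_0(\varepsilon_0+\theta_0)\le1/4$. Duhamel's formula then gives $|e^{is(N(\omega_0)+F')}|\ge\frac23g_*$. The time $\tau=s/(c_n\varepsilon_0^{2n+1})$ satisfies $\tau h\le1$ and $\tau|q|\le C$. Hence $G_h\ge cg_*\ge c\varepsilon_0^{-\gamma}$.
\end{proof}

\subsection{Time integration}

Consider an explicit Runge-Kutta method with time step $\lambda h$, for a fixed Courant factor $\lambda$. Let its stability polynomial $\mathcal P(z)=1+z+\dots$ satisfy
\[
|\mathcal P(iy)|^2=1-cy^{2m}+O(y^{2m+2}),\qquad c>0 .
\]
The classical third and fourth order methods have $m=2$ and $m=3$. The \emph{strict von Neumann condition} says that $\mathcal P(\lambda Z(\xi))$ has spectral radius less than one for all $\xi\ne0$. For $\sigma>\sigma_*$ it holds whenever $\lambda|z|$ is below the radius of local stability for all eigenvalues $z$ of $Z$. This radius is about $2.61$ for the fourth order method \cite{CH}.

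\begin{theorem}\label{RK}
\begin{enumerate}
\item[(a)] If Condition 1 holds, $\sigma>\sigma_*$, and the strict von Neumann condition holds, then the fully discrete scheme is stable.
\item[(b)] If $m>n$ and Condition 1 fails, it is unstable for every $\sigma$ and $\lambda$.
\item[(c)] Let $m\le n$. Assume constant multiplicities, $\sigma>\sigma_0$, and the strict von Neumann condition. Then the scheme is stable provided that $e^{isN}\Pi_a$ is uniformly bounded for each $a$ such that $v_a(\omega)+\beta\cdot\omega$ vanishes for some $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lower order terms change the amplification matrix by $O(h)$. As in Lemma \ref{reduce}, stability is therefore equivalent to uniform power boundedness of $\mathcal P(\lambda Z(\xi))$. In (a) and (c), compactness gives this away from $\xi=0$. Near $z=0$ the function $\Psi=\log\mathcal P$ is invertible, and
\begin{equation}\label{logP}
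\RP\Psi(x+iy)=(1+o(1))\,x-\big(\tfrac c2+o(1)\big)y^{2m}.
\end{equation}

(a) The matrices $e^{\tau Z}$ are bounded and $|Z|\le C|\xi|$. By \eqref{logP}, $|\mathcal P|\le1$ on a small left half disc. Apply Lemma \ref{calculus} to $X=\lambda Z$ and to the powers of $\mathcal P$.

(b) Suppose the scheme is stable. For small $\xi$, the matrix $X=\Psi(\lambda Z)$ satisfies $|X|\le C|\xi|$. Moreover $e^{\tau X}$ is bounded for integer $\tau\geq0$, hence for all $\tau\ge0$. By \eqref{logP}, $\RP\Psi^{-1}(z)\le C|\xi|^{2m}\le Cq_0$ when $\RP z\le0$ and $|z|\le C|\xi|$. Lemma \ref{calculus} with $f=\exp(\tau\Psi^{-1})$ gives $|e^{\tau\lambda Z}|\le Ce^{Cq_0\tau}$. This implies \eqref{star}, and hence Condition 1.

(c) By \eqref{normal}, $Z$ is uniformly similar to a direct sum of blocks $Z_a$ acting on the ranges of the $\Pi_a$. If $v_a+\beta\cdot\omega$ never vanishes, then $Z_a=iy+O(\varepsilon^{2n+1})$ with $y$ real and $|y|\asymp\varepsilon$. Thus
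\[
|\mathcal P(\lambda Z_a)|\le1-c\varepsilon^{2m}+C\varepsilon^{2n+1}\le1
\]
for small $\varepsilon$. For the other blocks, \eqref{duhamel} gives $|e^{\tau Z_a}|\le Ce^{(C|F|-q)\tau}\le C$ for small $\varepsilon$, and the argument of (a) applies.
\end{proof}

\section{Application: the BSSN and Z4c Equations}\label{sec:app}

\subsection{Semi-discrete Problem}

We linearize about unit lapse, the Euclidean metric in Cartesian coordinates, and a constant shift. Write $\partial_0=\partial_t-\beta^j\partial_j$, and let $\tf{\cdot}$ denote the symmetric trace-free part. The principal part of Z4c in the puncture gauge is
\begin{equation}\label{z4c}
\begin{aligned}
\partial_0a&=-\mu_LK,&\partial_0K&=-\partial_l\partial_la,\\
\partial_0\phi&=\tfrac16(\partial_lb_l-K-2\Theta),&\partial_0\Theta&=\tfrac12\partial_l\Gamma_l-4\partial_l\partial_l\phi,\\
\partial_0b_j&=\mu_S\Gamma_j,&\partial_0\Gamma_j&=\partial_l\partial_lb_j+\tfrac13\partial_j\partial_lb_l-\tfrac23\partial_j(2K+\Theta),\\
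\partial_0\psi_{jk}&=-2A_{jk}+2\tf{\partial_jb_k},\quad&\partial_0A_{jk}&=\tf{\partial_j\Gamma_k-\partial_j\partial_k(a+2\phi)}-\tfrac12\partial_l\partial_l\psi_{jk}.
\end{aligned}
\end{equation}
These are equations (31)--(36) of \cite{CaoH} in conformal variables, with $K$ standing for their $\hat K$. The fields $a,\phi,b,\psi$ perturb the lapse, the logarithmic conformal factor, the shift and the conformal metric, and together they form $U$. The algebraic constraints are imposed, so $\psi$ and $A$ are trace-free. BSSN is obtained by setting $\Theta=0$ and dropping its equation.

The gauge parameters $\mu_L$ and $\mu_S$ are positive. Harmonic slicing has $\mu_L=1$ and 1+log slicing has $\mu_L=2$. The customary values of $\mu_S$ are $3/4$ \cite{Bru} and $1$ \cite{WHS,CaoH}. Gauge and constraint damping terms are of lower order. We exclude the parameters for which the continuum system is not strongly hyperbolic. As seen below, these are $\mu_L=\frac43\mu_S$ and, for Z4c, also $\mu_S=\frac34$.

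\begin{theorem}\label{einstein}
For every $n\geq1$, both systems have constant multiplicities and $\sigma_*=\sigma_0$. They satisfy $g(\tau)\asymp(1+\tau)^\gamma$, with $\gamma$ as follows.
\begin{center}
\begin{tabular}{l|l|c}
system&gauge parameters&$\gamma$\\ \hline
BSSN&$1,\ \mu_L,\ \mu_S,\ \frac43\mu_S$ pairwise distinct&$0$\\
&$\mu_L=1$&$1$\\
&all other cases&$1/2$\\ \hline
Z4c&$\frac34<\mu_S\le\frac9{10}$&$1$\\
&$\mu_L=\mu_S\ne1$, outside this interval&$1/2$\\
&all other cases&$0$
\end{tabular}
\end{center}
Consequently, the standard scheme is stable for every $\sigma>\sigma_0$ if $\gamma=0$, and unstable for every $\sigma$ if $\gamma>0$.
\end{theorem}

The last sentence follows from Theorems \ref{main} and \ref{explicit}. The rest is proved in the next two subsections.

\subsection{Reduction to a wave matrix}

Take $h=1$ and omit the scalar advection and dissipation terms. Put
\[
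R=\diag(\hat r_j),\quad\rho=\operatorname{tr}R,\quad M=\hat d\hat d^{\,T}+R,\quad\Delta^2=\operatorname{tr}M,
\]
and let $p=i\hat b$, $f=i\hat\Gamma$ and $T=2K+\Theta$. Dropping the hats on the unknowns, the scheme becomes
\begin{align*}
a'&=-\mu_LK,&K'&=\Delta^2a,\\
\phi'&=\tfrac16(\hat d\cdot p-K-2\Theta),&\Theta'&=\tfrac12\hat d\cdot f+4\Delta^2\phi,\\
f'&=-\Delta^2p-\tfrac13Mp+\tfrac23\hat dT,&p'&=\mu_Sf,\\
\psi'&=-2A+2\tf{\hat d\otimes p},&A'&=\tf M(a+2\phi)+\tfrac12\Delta^2\psi+\tf{\hat d\otimes f}.
\end{align*}
With $x=(a,\phi,f,\psi)$ and $y=(K,\Theta,p,A)$ this has the form $x'=iXy$, $y'=iYx$. Hence $y''=-\mathcal Wy$ with $\mathcal W=YX$. Differentiating the right column gives
\begin{equation}\label{W}
\begin{aligned}
(\mathcal Wy)_K&=\mu_L\Delta^2K,\\
(\mathcal Wy)_\Theta&=\Delta^2\Theta+\tfrac13\rho T-\tfrac16\hat d\cdot(\Delta^2-M)p,\\
(\mathcal Wy)_p&=\mu_S\big(\Delta^2p+\tfrac13Mp-\tfrac23\hat dT\big),\\
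(\mathcal Wy)_A&=\Delta^2A+(\mu_L-1)\tf MK+\tfrac13\tf R(2T-\hat d\cdot p)+\tfrac13\tf{\hat d\otimes Rp}.
\end{aligned}
\end{equation}
For BSSN the second line is absent and $T=2K$.

The matrix $\mathcal W$ is block triangular in the order $K$, $(\Theta,p)$, $A$. For BSSN its diagonal blocks are symmetric and positive. For Z4c, note that $\Delta^2-M\ge0$ commutes with $M$. Taking Schur complements shows that the middle block has the same characteristic polynomial as
\[
\begin{pmatrix}\Delta^2+\rho/3&-e^T\\-e&\mu_S(\Delta^2+M/3)\end{pmatrix},\qquad e=\tfrac13\sqrt{\mu_S}\,(\Delta^2-M)^{1/2}\hat d .
\]
This matrix is symmetric and positive, since $|e|^2\le\mu_S\Delta^4/9$. The nonzero eigenvalues of $L$ are square roots of eigenvalues of $\mathcal W$, so they are real. Thus $\sigma_*=\sigma_0$.

From now on take $\hat d=\omega$ and $R=\diag(\omega_j^{2n+2})$. Write $X=X_0+X_1$, $Y=Y_0+Y_1$ and $\mathcal W=W_0+W_1$, where the index $1$ marks the part linear in $R$. Up to a constant change of variables,
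\[
H=\begin{pmatrix}0&X_0\\Y_0&0\end{pmatrix},\quad E=\begin{pmatrix}0&X_1\\Y_1&0\end{pmatrix},\quad W_0=Y_0X_0,\quad W_1=Y_1X_0+Y_0X_1 .
\]
Decompose $p=p_\parallel\omega+p_\perp$ and set
\[
\kappa=\frac{4\mu_S}{4\mu_S-3\mu_L},\qquad\theta=\frac{2\mu_S}{4\mu_S-3},
\]
where $\theta$ is needed only for Z4c. By \eqref{W}, $W_0$ is diagonal in the following coordinates:
\begin{equation}\label{coords}
\begin{array}{c|c|c|c|c|c}
\text{coordinate}&K&\Theta&p_\perp&P=p_\parallel-\kappa K-\theta\Theta&\bar A=A-\tf{\omega\otimes\omega}K\\ \hline
\text{eigenvalue}&\mu_L&1&\mu_S&\frac43\mu_S&1
\end{array}
\end{equation}
In the excluded cases $W_0$ has a Jordan block, and then $H$ is not diagonalizable either.

\begin{lemma}\label{wave}
Let $\pi_\mu$ be the eigenprojections of $W_0$. The matrix $H$ is diagonalizable, with eigenvalues $\pm\sqrt\mu$ and possibly $0$. On the eigenspace of $v=\pm\sqrt\mu$, the matrix $N$ is uniformly similar to $(2v)^{-1}\pi_\mu W_1\pi_\mu$. On the kernel of $H$ it vanishes.
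\end{lemma}

\begin{proof}
The vectors $(X_0y/v,y)$ with $y=\pi_\mu y$ are eigenvectors for $v$, and the vectors $(x,0)$ with $Y_0x=0$ lie in the kernel. Together they span the whole space, since $W_0$ is invertible. Testing on these vectors shows that the projection of $(x,y)$ to the eigenspace of $v$ has second component $\frac12\pi_\mu(y+Y_0x/v)$. For $E(X_0y/v,y)=(X_1y,Y_1X_0y/v)$ this component is $(2v)^{-1}\pi_\mu W_1y$. Finally, $E(x,0)=(0,Y_1x)$ lies in the sum of the eigenspaces with $v\ne0$.
\end{proof}

In particular both systems have constant multiplicities. Subtracting $\rho W_0$ from $W_1$ changes each compression by a real scalar. It therefore suffices to find the growth of $e^{is\mathcal V_\mu}$, where
\[
\mathcal V=3(W_1-\rho W_0),\qquad\mathcal V_\mu=\pi_\mu\mathcal V\pi_\mu .
\]
Put $\rho_\parallel=\omega\cdot R\omega$, $\rho_\perp=\rho-\rho_\parallel$ and $u=R\omega-\rho_\parallel\omega$. Let $R_\perp$ be the compression of $R$ to $\omega^\perp$. From \eqref{W},
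\begin{equation}\label{V}
\begin{aligned}
(\mathcal Vy)_K&=0,\\
(\mathcal Vy)_\Theta&=\rho T-\tfrac12(\rho_\perp p_\parallel-u\cdot p_\perp),\\
(\mathcal Vy)_p&=\mu_S\big(Rp+\rho(2T-p_\parallel)\omega\big),\\
(\mathcal Vy)_A&=\tf R(2T-p_\parallel)+\tf{\omega\otimes Rp}+3(\mu_L-1)\tf{R-\rho\,\omega\otimes\omega}K.
\end{aligned}
\end{equation}
To obtain $\mathcal V_\mu$, set to zero the coordinates in \eqref{coords} that belong to other eigenvalues, and keep the rows that belong to $\mu$. The last term in \eqref{V} never contributes, since $K$ and $\bar A$ share an eigenvalue only if $\mu_L=1$.

\subsection{Coinciding speeds}

Let $e_1,e_2$ be orthonormal eigenvectors of $R_\perp$, with eigenvalues $m_1,m_2\ge0$ and $m_1+m_2=\rho_\perp$. Since $0\le R\le I$,
\begin{equation}\label{CS}
|u\cdot e_i|\le|Re_i|\le\sqrt{m_i}.
\end{equation}
These bounds are attained near the coordinate axes. For $\omega=(\cos\vartheta,\sin\vartheta,0)$ and $e_1=(-\sin\vartheta,\cos\vartheta,0)$, as $\vartheta\searrow0$,
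\begin{equation}\label{axis}
m_1=\rho_\perp\sim\vartheta^2,\qquad|u\cdot e_1|\sim\vartheta .
\end{equation}

Several cases lead to two eigenvalues $0$ and $m$, joined by a one-sided coupling of size $k$. The corresponding off-diagonal entry of $e^{is\mathcal V_\mu}$ has modulus
\begin{equation}\label{entry}
k\,|e^{ism}-1|/|m|\le k\min(|s|,2/|m|).
\end{equation}
If $k\le C\sqrt{|m|}$, this is at most $C\sqrt{|s|}$. If also $|m|\asymp\vartheta^2$ and $k\asymp\vartheta$ along \eqref{axis}, then the entry is at least $c\sqrt s$ at $s=\pi/|m|$, and these times cover all large values. The growth exponent is then exactly $1/2$. We call this the \emph{square root case}.

\subsubsection*{Eigenvalues $\mu\ne1$}

If $\mu$ is simple, $\mathcal V_\mu$ is a real number. If its only coordinates are $p_\perp$, then $\mathcal V_\mu=\mu_SR_\perp$ is symmetric. In both cases there is no growth. The remaining possibility is $\mu=\mu_L=\mu_S$. Then $p_\parallel=4K$ and
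\[
K\mapsto0,\qquad p_\perp\mapsto\mu_S(R_\perp p_\perp+4uK).
\]
By \eqref{CS} and \eqref{axis} this is the square root case.

\subsubsection*{The eigenvalue $1$ for BSSN}

If $\bar A$ is the only coordinate, $\mathcal V_1=0$. Three other cases occur.

\emph{The case $\mu_S=1\ne\mu_L$.} Here $K=p_\parallel=0$, and
\[
p_\perp\mapsto R_\perp p_\perp,\qquad\bar A\mapsto\tf{\omega\otimes Rp_\perp}.
\]
Since $|\tf{\omega\otimes w}|\asymp|w|$ for every vector $w$, this is the square root case.

\emph{The case $\mu_S=\frac34$.} Now $\mu_L\ne1$, $K=0$ and $p=P\omega$, so that
\[
P\mapsto-\tfrac34\rho_\perp P,\qquad\bar A\mapsto-\tf{R_\perp+\omega\otimes u}P .
\]
The coupling lies between $c|u|$ and $C\sqrt{\rho_\perp}$. This is again the square root case.

\emph{The case $\mu_L=1$.} Here $p_\parallel=\kappa K$, and
\[
K\mapsto0,\qquad\bar A\mapsto\big((4-\kappa)\tf R+\kappa\tf{\omega\otimes R\omega}\big)K+\tf{\omega\otimes Rp_\perp}.
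\]
The coordinates $p_\perp$ are present only if $\mu_S=1$, and then $p_\perp\mapsto R_\perp p_\perp+4uK$. On a coordinate axis $R=\omega\otimes\omega$, and the map reduces to $\bar A\mapsto4\tf{\omega\otimes\omega}K$. This is a Jordan block, so the growth is at least linear.

For $\mu_S\ne1$ we have $\mathcal V_1^2=0$, so the growth is at most linear. For $\mu_S=1$, the chain from $K$ through $p_\perp$ to $\bar A$ adds at most
\[
C|s|\sum_i|Re_i|\,|u\cdot e_i|\min(|s|,2/m_i)\le C|s|,
\]
by \eqref{CS} and \eqref{entry}. Hence $\gamma=1$ in both situations.

\subsubsection*{The eigenvalue $1$ for Z4c}

On this eigenspace $p_\parallel=\theta T$. Indeed, $K=0$ if $\mu_L\ne1$, and $\kappa=2\theta$ if $\mu_L=1$. We use $T$ as a coordinate in place of $\Theta$. Then $K$, if present, decouples and is mapped to zero.

\emph{The case $\mu_S\ne1$.} By \eqref{V}, $T\mapsto\chi T$ and $\bar A\mapsto\mathcal ZT$, where
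\[
\chi=\rho-\tfrac12\theta\rho_\perp,\qquad\mathcal Z=(2-\theta)\tf R+\theta\tf{\omega\otimes R\omega},\qquad\omega\cdot\mathcal Z\omega=2\rho_\parallel-\tfrac23\chi .
\]
The ratio $\rho_\parallel/\rho=\sum\omega_j^{2n+4}/\sum\omega_j^{2n+2}$ is at most $1$. By Chebyshev's sum inequality it is at least $1/3$. The two values are attained on the axes and on the diagonals, so $\rho_\perp/\rho$ ranges over $[0,2/3]$.

Therefore $\chi$ vanishes for some $\omega$ exactly when $\theta\ge3$, that is, when $\frac34<\mu_S\le\frac9{10}$. At such a direction $\omega\cdot\mathcal Z\omega=2\rho_\parallel>0$. There is then a Jordan block, and \eqref{entry} gives $\gamma=1$. For all other $\mu_S$ we have $\chi\ge c$, and \eqref{entry} is bounded.

\emph{The case $\mu_S=1$.} Now $\theta=2$, and $p=2T\omega+p_\perp$ may replace $(T,p_\perp)$ as a coordinate. Since $2T\mapsto2\rho_\parallel T+u\cdot p_\perp$, we find
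\[
p\mapsto Rp,\qquad\bar A\mapsto\tf{\omega\otimes Rp}.
\]
Hence $\bar A-\tf{\omega\otimes p}\mapsto0$. The matrix $\mathcal V_1$ is uniformly similar to a real diagonal matrix, and there is no growth.

Taking the largest exponent over all $\mu$ proves Theorem \ref{einstein}.\qed

\medskip\noindent\textbf{Remarks:}
\begin{itemize}
\item The Gamma-driver is often written as $\partial_0b=\mu_SB$, $\partial_0B=\partial_0\Gamma$, up to damping. This adds $B$ to the variables $x$ and leaves $\mathcal W$ unchanged. Theorem \ref{einstein} therefore holds for this form too.
\item Consider the classical fourth order Runge-Kutta method, under the strict von Neumann condition. For second and fourth order stencils, Theorem \ref{RK}(a,b) shows that the stable and unstable parameters are the same as above.
\item For stencils of order six or more, the damping of this time integrator changes the picture. Suppose that $|\beta|^2<\min(1,\mu_L,\mu_S)$, $\sigma>\sigma_0$, and the strict von Neumann condition holds. Then Theorem \ref{RK}(c) and Lemma \ref{wave} give stability for every strongly hyperbolic gauge.
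\end{itemize}

\subsection{Divergence on an expanding background}

The growth found above is only a small power of $1/h$. As for weakly hyperbolic equations \cite{KL}, however, lower order terms can make it much faster. We show that the Einstein equations themselves supply such terms.

Consider BSSN with harmonic slicing and zero shift, which is well-posed \cite{BeS}. For every smooth periodic $f$, the flat metrics
\begin{equation}\label{milne}
ds^2=e^{2\ell}(-dt^2+dx^2)+(dx^2)^2+(dx^3)^2,\qquad\ell=t+\epsilon f(t+x),
\end{equation}
are exact solutions in this gauge. Here $x=x^1$, and $dx^2$ inside the first bracket means $(dx^1)^2$. The solution with $\epsilon=0$ is spatially constant, so it also solves the semi-discrete scheme exactly. Let $v_h[f]$ solve the scheme linearized about it, with initial data given by the $\epsilon$-derivative of \eqref{milne} at the grid points. These data come from a solution of all the linearized Einstein equations, including the constraints.

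\begin{theorem}\label{diverge}
Fix $n\ge1$, $\sigma\ge0$ and $t>0$. There is $c>0$ such that, for every $f$ outside a meager subset of $C^\infty(S^1)$,
\[
\limsup_{h\to0}\ \exp\big(-ch^{-1/(2n+3)}\big)\,\|v_h[f](t)\|=\infty .
\]
\end{theorem}

\begin{proof}
Take $f=e^{ikx}$ and $\xi=kh$. In this proof write $d=\hat d/h$, $r=\hat r/h^2$ and $s=d^2+r$. Appendix \ref{app:plane} shows that, apart from the factor $e^{-\sigma q_0t/h}$, the linearized scheme is
\begin{equation}\label{ode}
\begin{gathered}
\ell'=-\mathsf k,\qquad\psi'=-\mathsf a,\qquad\mathsf k'=s\ell-2\mathsf a+\tfrac43\mathsf k,\\
\mathsf a'=\tfrac89s\ell+s\psi+\tfrac23G,\qquad G'=\tfrac43G+d^2\big(\tfrac23\psi+\tfrac43\mathsf k+\tfrac43\ell\big),
\end{gathered}
\end{equation}
with initial data $(\ell,\psi,\mathsf k,\mathsf a,G)=(1,\frac23,-ik,-\frac23ik,-\frac43kd)$.

For a complex number $z$ put $w=z-\frac43$ and $Q=z^2+s$. Define $\Phi=\alpha_1\ell+\alpha_2\psi+\alpha_3\mathsf k+\mathsf a+\alpha_4G$, where
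\begin{gather*}
\alpha_4=\frac2{3w},\qquad\alpha_2=\frac1z\Big(s+\frac{4d^2}{9w}\Big),\\
\alpha_3=-\frac1{2z}\Big(Q+\frac{4d^2}{9w}\Big),\qquad\alpha_1=-w\alpha_3+\frac{8d^2}{9w}.
\end{gather*}
With these choices the coefficients of $G,\psi,\mathsf a,\mathsf k$ in $\Phi'-z\Phi$ vanish. The coefficient of $\ell$ vanishes exactly when
\begin{equation}\label{char}
Q\big(wQ+\tfrac49d^2-\tfrac43zw\big)=\tfrac{16}9rzw .
\end{equation}

Fix $\eta>0$ and let $k$ be the integer part of $\eta h^{-(2n+2)/(2n+3)}$. As $h\to0$ we have $d\sim\sqrt s\sim k$ and
\[
\Lambda:=(r/\sqrt s)^{1/2}\sim\sqrt{c_n}\,\eta^{n+\frac12}h^{-\frac1{2n+3}},\qquad
\frac{\sigma q_0}h=\big(\sigma(\eta/2)^{2n+2}+o(1)\big)h^{-\frac1{2n+3}} .
\]
In particular $\Lambda\to\infty$ and $\Lambda/k\to0$. Substitute $z=i\sqrt s+\Lambda\zeta$, so that $Q=2i\sqrt s\Lambda\zeta+\Lambda^2\zeta^2$. Divided by $rzw$, equation \eqref{char} becomes
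\[
4i\zeta^2-\tfrac{16}9+o(1)=0,
\]
uniformly for bounded $\zeta$. By Rouch\'e's theorem there is a root with $\zeta\to\frac23e^{-i\pi/4}$. For this root $\RP z\sim\frac{\sqrt2}3\Lambda$. Choosing $\eta$ small enough, we obtain
\[
\RP z-\sigma q_0/h\ge c\,h^{-1/(2n+3)} .
\]

The data excite this mode. Indeed, $\alpha_3\sim-\Lambda\zeta$, $\alpha_2=O(k)$, $\alpha_4=O(1/k)$ and $\alpha_1=-w\alpha_3+O(k)$. Hence
\[
\Phi(0)=-(w+ik)\alpha_3+O(k)\sim2ik\Lambda\zeta .
\]
All coefficients of $\Phi$ are bounded by powers of $1/h$. For a suitable $c>0$ and all small $h$, it follows that
\[
\|v_h[e^{ikx}](t)\|\ge\exp\big(2ch^{-1/(2n+3)}\big).
\]
Every $C^j$ norm of $e^{ikx}$ is bounded by a power of $1/h$. Thus the continuous seminorms $f\mapsto\exp(-ch^{-1/(2n+3)})\|v_h[f](t)\|$ are not equicontinuous on $C^\infty(S^1)$. By taking real and imaginary parts, the same is true on the real functions. The Banach-Steinhaus theorem completes the proof.
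\end{proof}

\section{Conclusions}\label{sec:concl}

We have characterized the stability of the standard scheme of numerical relativity for constant coefficient systems, at every order of accuracy.

\subsubsection*{(a) The stability criterion}
Condition 1 decides whether Kreiss-Oliger dissipation of order $2n+2$ can stabilize the scheme. If it can, every strength above the von Neumann threshold suffices. The condition does not depend on the shift, the advection stencils or the lower order terms. For constant multiplicities it reduces to the uniform real diagonalizability of $N(\omega)$, which holds automatically for simple speeds if the coefficients are real.

\subsubsection*{(b) BSSN and Z4c}
The semi-discrete BSSN scheme with $\sigma>\sigma_0$ is stable exactly when the speed of light and the three gauge speeds are distinct. With 1+log slicing and $\mu_S=3/4$ or $1$, its principal part amplifies some data by a factor of order $h^{-1/(4n+4)}$. So slow a growth would be hard to detect in the tests of \cite{WHS}. The Z4c scheme is stable for the parameters $\mu_L=2$, $\mu_S=1$ used in \cite{CaoH}. With harmonic slicing, the weak instability of BSSN can destroy the convergence of the linearized semi-discrete scheme for smooth data.

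\subsubsection*{(c) Limitations}
We have not decided the value $\sigma=\sigma_*$, and for $m\le n$ Theorem \ref{RK} gives only sufficient conditions. In black hole spacetimes the speeds vary in space and typically coincide only on hypersurfaces. Our results do not assert that such simulations fail to converge.

\appendix

\section{Results from matrix analysis}\label{app:matrix}

Duhamel's formula and Gronwall's inequality give, for $\tau\ge0$,
\begin{equation}\label{duhamel}
|e^{\tau X}|\le Ce^{\kappa\tau}\quad\Longrightarrow\quad|e^{\tau(X+F)}|\le Ce^{(\kappa+C|F|)\tau}.
\end{equation}

The \emph{Kreiss matrix theorem} \cite{K59,KL} states that the following are equivalent for a family of matrices $X$ of fixed size:
\begin{enumerate}
\item[(i)] $|e^{\tau X}|\le C$ for $\tau\ge0$;
\item[(ii)] $|(z-X)^{-1}|\le C/\RP z$ for $\RP z>0$;
\item[(iii)] each $X$ satisfies $\RP(Xw,w)\le0$ for all $w$, in an inner product uniformly equivalent to the Euclidean one.
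\end{enumerate}

\begin{lemma}\label{calculus}
If a family satisfies (i), there is a constant $C$ such that
\[
|f(X)|\le C\sup\{|f(z)|:\ \RP z\le0,\ |z|\le C|X|\}
\]
for every $f$ holomorphic near this half disc.
\end{lemma}

\begin{proof}
In the inner product of (iii), the numerical range of $X$ lies in the half disc. Crouzeix's theorem \cite{Crouzeix} bounds the norm of $f(X)$ by an absolute constant times the supremum of $|f|$ on the numerical range.
\end{proof}

\begin{lemma}\label{block}
Assume constant multiplicities. For every sufficiently small matrix $F_0$ there is $S=I+O(|F_0|)$ such that
\[
S^{-1}(H+F_0)S=H+\sum_a\Pi_aF_0\Pi_a+F,\qquad|F|\le C|F_0|^2,
\]
where $F$ commutes with every $\Pi_a$. The constants do not depend on $\omega$.
\end{lemma}

\begin{proof}
The eigenvalues $v_a$ are uniformly separated. Hence the spectral projection of $H+F_0$ for the eigenvalues near $v_a$ is $\tilde\Pi_a=\Pi_a+O(|F_0|)$. Put $S=\sum_a\tilde\Pi_a\Pi_a$. Then $S\Pi_a=\tilde\Pi_aS$, so $S^{-1}(H+F_0)S$ commutes with every $\Pi_a$. This matrix equals $H+F_0+[H,S]+O(|F_0|^2)$. The map $X\mapsto\sum_a\Pi_aX\Pi_a$ leaves it unchanged and annihilates the commutator.
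\end{proof}

\section{The plane symmetric BSSN equations}\label{app:plane}

With zero shift and harmonic slicing, the BSSN equations \cite{BS} read
\begin{align*}
\partial_t\alpha&=-\alpha^2K,\qquad\partial_t\phi=-\tfrac16\alpha K,\qquad\partial_t\tilde\gamma_{ij}=-2\alpha\tilde A_{ij},\\
\partial_tK&=-\nabla^i\nabla_i\alpha+\alpha\big(\tilde A_{ij}\tilde A^{ij}+\tfrac13K^2\big),\\
\partial_t\tilde A_{ij}&=e^{-4\phi}\big(-\nabla_i\nabla_j\alpha+\alpha R_{ij}\big)^{TF}+\alpha\big(K\tilde A_{ij}-2\tilde A_{il}\tilde A^l{}_j\big),\\
\partial_t\tilde\Gamma^i&=-2\tilde A^{ij}\partial_j\alpha+2\alpha\big(\tilde\Gamma^i_{jl}\tilde A^{jl}-\tfrac23\tilde\gamma^{ij}\partial_jK+6\tilde A^{ij}\partial_j\phi\big).
\end{align*}
Terms quadratic in first spatial derivatives and $\tilde\Gamma^i$ do not contribute to the linearization about a spatially constant solution. Modulo such terms,
\[
R_{ij}^{TF}=\big(-\tfrac12\tilde\gamma^{lm}\partial_l\partial_m\tilde\gamma_{ij}+\tilde\gamma_{l(i}\partial_{j)}\tilde\Gamma^l-2\partial_i\partial_j\phi\big)^{TF}.
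\]
For the same reason, pointwise changes of variables commute with the discretization at the linear level, and the dissipation acts as a scalar.

Let all fields depend on $t$ and $x$ only, with
\begin{gather*}
\alpha=e^\ell,\qquad\tilde\gamma=\diag(e^{2\psi},e^{-\psi},e^{-\psi}),\qquad\alpha K=\mathsf k,\\
\alpha\tilde A^i{}_j=\mathsf a\diag(1,-\tfrac12,-\tfrac12),\qquad\tilde\gamma_{1j}\tilde\Gamma^j=\Gamma,\qquad\tilde\Gamma^2=\tilde\Gamma^3=0 .
\end{gather*}
Modulo the same terms, the equations become
\begin{align*}
\ell_t&=-\mathsf k,\qquad\phi_t=-\tfrac16\mathsf k,\qquad\psi_t=-\mathsf a,\\
\mathsf k_t&=-\alpha^2\gamma^{11}\ell_{xx}+\tfrac32\mathsf a^2-\tfrac23\mathsf k^2,\\
\mathsf a_t&=\alpha^2\gamma^{11}\big(-\tfrac23\ell_{xx}-\psi_{xx}-\tfrac43\phi_{xx}+\tfrac23\Gamma_x\big),\\
\Gamma_t&=-2\mathsf a\Gamma-2\mathsf a\ell_x+\mathsf a\psi_x+12\mathsf a\phi_x-\tfrac43(\mathsf k_x-\mathsf k\ell_x).
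\end{align*}
The metrics \eqref{milne} have
\[
\phi=\tfrac16\ell,\quad\psi=\tfrac23\ell,\quad\mathsf k=-\ell_t,\quad\mathsf a=-\tfrac23\ell_t,\quad\Gamma=\tfrac43\ell_x,\quad\alpha^2\gamma^{11}=1 .
\]
Linearize at $\mathsf k=-1$, $\mathsf a=-\frac23$, $\Gamma=0$, and use the same letters for the perturbations. The relation $\phi=\ell/6$ is preserved. Replacing $\partial_x$ by $id$ and $\partial_x^2$ by $-s$, and setting $G=id\,\Gamma$, gives \eqref{ode} and its initial data.

\end{document}
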